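\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{thm}
\newcommand{\newpara}{\noindent\refstepcounter{thm}{\bf(\thethm)\;}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\car}{\mathrm{char}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\Np}{(\mathrm N_p)}

\begin{document}
\title{\textbf{On the Brumer--Rosen conjecture for algebraic extensions of two-dimensional global and semi-global fields}}
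\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a field and $p$ an odd prime. In 1968, Brumer and Rosen conjectured that the $p$-primary part of the Brauer group of $F$ is either zero or contains a nonzero divisible subgroup. Merkurjev proved this when $[F(\mu_p):F]\le 3$. We prove the conjecture, for all $p$ and with no hypothesis on roots of unity, when $F$ is an arbitrary algebraic extension of $k(x)$ or of $k\ls{x,y}$. Here $k$ is a global field, a local field, or an iterated Laurent series field over one of these. In particular, a finite Brauer group of such a field has exponent at most $2$. The conjecture for general fields is not settled here. We show that it would follow from a version, up to torsion, of the Bass--Tate lemma on generators of $K_2$.
\end{abstract}

\noindent{\bf Key words:} Brauer groups, divisible subgroups, cyclotomic characters, henselian fields, local-global principles

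\medskip

\noindent{\bf MSC classification:} 16K50, 12G05, 19C30, 11G45

\section{Introduction}

Let $F$ be a field and $p$ a prime number. We denote by $\Br(F)\{p\}$ the $p$-primary part of the Brauer group of $F$. If $p=\car(F)$, this group is divisible by a classical theorem of Witt. If $p\neq\car(F)$, we put $H^d(F)=H^d(F,\,\Q_p/\Z_p(d-1))$ for $d\ge 1$, so that $H^2(F)=\Br(F)\{p\}$. The Galois symbol then gives cup products
\[
H^d(F)\times K_j(F)\lra H^{d+j}(F)\,,\qquad j=1,\,2\,.
\]

It is an old problem to decide which abelian torsion groups are Brauer groups of fields. For instance, one may ask whether a nontrivial finite group of odd order can occur. The following conjecture predicts that it cannot.

\medskip

\newpara\label{BR}{\bf The Brumer--Rosen conjecture} (\cite{BR}): For every field $F$ and every prime $p$, one of the following holds:
\begin{enumerate}
\item $\Br(F)\{p\}=0$;
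\item $\Br(F)\{p\}$ contains a nonzero divisible subgroup;
\item $p=2$ and $\Br(F)\{2\}$ has exponent $2$.
\end{enumerate}

Here are the earlier results that are closest to ours.

\begin{example}\label{known}
The conjecture is true for the pair $(F,\,p)$ in the following situations.
\begin{enumerate}
\item The cohomological $p$-dimension $\cd_p(F)$ is $\le 2$.

In this case $\Br(F)\{p\}$ is divisible. For odd $p$ this covers the algebraic extensions of global and local fields.

\item $F$ is finitely generated over its prime field.

If $F$ is infinite and $p\neq\car(F)$, cyclic algebras split by cyclotomic extensions provide a nonzero divisible subgroup. However, any given subgroup of this kind may die in an infinite algebraic extension of $F$.

\item $[F(\mu_p):F]\le 3$. In particular, $p=2$ or $3$ and $F$ is arbitrary.

This is a theorem of Merkurjev \cite{Mer83}, which rests on the Merkurjev--Suslin theorem \cite{MS}. The bound on the degree comes from a lemma of Bass and Tate \cite{BT}. It serves to show that cyclic algebras generate the $p$-torsion subgroup $\Br(F)[p]$.

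\item $p=5$.

Matzri \cite{Matzri} showed that cyclic algebras generate $\Br(F)[5]$, and this implies the conjecture (see Remark~\ref{cyclic}). Belmans and Van den Bergh \cite{BVdB} have recently proved that all division algebras of degree $5$ are cyclic.
\end{enumerate}
\end{example}

For general $p$, it is not known whether cyclic algebras generate $\Br(F)[p]$. We bypass this question by working with classes of degree $3$, for which local-global principles are available.

From now on $p$ is odd and different from the characteristic, unless otherwise stated. Fix a surjection $\chi$ from the absolute Galois group of the prime field onto $\Z_p$ that cuts out the cyclotomic $\Z_p$-extension. For $n\ge 0$, let $\chi_n\in H^1(F)$ be the restriction of $p^{-n}\chi \bmod \Z_p$. Thus $p\chi_{n+1}=\chi_n$.

\begin{defn}\label{defN}
For $j=1,\,2$, the field $F$ is called {\bf\emph{$K_j$-normic}} if $\chi_n\cup z=0$ in $H^{j+1}(F)$ for all $n$ and all $z\in K_j(F)$.

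We say that $F$ has {\bf\emph{property $\Np$}} if the implication
\[
F \text{ is $K_1$-normic}\ \Longrightarrow\ F(\mu_p)\text{ is $K_2$-normic}
\]
is true. A field $k$ is called {\bf\emph{$p$-admissible}} if all its extensions of transcendence degree $\le 1$, finitely generated or not, have property $\Np$.
\end{defn}

We will see in Prop.~\ref{criterion} that property $\Np$ implies the Brumer--Rosen conjecture for $(F,\,p)$. Our first theorem concerns curves over arithmetic fields. The prime $p$ is allowed to be a residue characteristic.

\begin{thm}\label{arith}
Let $k$ be a global field or a non-archimedean local field, and let $p\neq\car(k)$ be an odd prime.
\begin{enumerate}
\item Let $F/k$ be an extension of transcendence degree $1$. If the restriction map $\Br(k)\{p\}\to\Br(F)$ is zero, then $\cd_p(F)\le 2$.
\item The field $k$ is $p$-admissible.
\end{enumerate}
\end{thm}

The second theorem passes from a residue field to fields lying above it. It involves no bound on the cohomological dimension.

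\begin{thm}\label{up}
Let $k$ be a $p$-admissible field. Then every algebraic extension of $k\ls t$, of $k\ls t(x)$ or of $k\ls{x,y}=\mathrm{Frac}\,k[\![x,y]\!]$ has property $\Np$. In particular, $k\ls t$ is $p$-admissible.
\end{thm}

Both theorems are proved in \S\ref{sec4}.

\begin{coro}\label{main}
Let $k=k_0\ls{t_1}\cdots\ls{t_m}$ with $m\ge 0$, where $k_0$ is one of the following:
\begin{enumerate}
\item a global field;
\item a non-archimedean local field;
\item a field with $\cd_p(k_0)\le 1$ for all odd primes $p$.
\end{enumerate}
Let $F$ be any algebraic extension of $k(x)$ or of $k\ls{x,y}$.

Then the Brumer--Rosen conjecture holds for $F$ at every prime. In particular, if $\Br(F)$ is finite, it is an elementary abelian $2$-group.
\end{coro}
\begin{proof}
By the theorems of Witt and Merkurjev recalled above, we may assume that $p$ is odd and different from $\car(F)$. The field $k_0$ is $p$-admissible. In the first two cases this is Theorem~\ref{arith}. In the third, every extension of transcendence degree $\le 1$ has $\cd_p\le 2$, hence is $K_2$-normic. Applying Theorem~\ref{up} repeatedly, we find that $k$ is $p$-admissible and that $F$ has property $\Np$. Now use Prop.~\ref{criterion}.
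\end{proof}

For example, the conjecture holds for all algebraic extensions of
\[
\Q(x)\,,\quad \mathbb F_q(x,y)\,,\quad \Q_\ell(x)\,,\quad \Q\ls{x,y}\quad\text{and}\quad \Q\ls{t_1}\cdots\ls{t_m}(x)\,.
\]

We do not prove the conjecture for all fields. Our method does not even reach all algebraic extensions of $\Q(x,y)$. In \S\ref{sec5} we give a sufficient condition that makes sense over any field.

\section{Divisibility of Brauer classes}\label{sec2}

In this section we relate Definition~\ref{defN} to the structure of the Brauer group. Combining cyclotomic extensions with the Merkurjev--Suslin theorem for this purpose is in the spirit of \cite{Mer83}.

\begin{lemma}\label{reduced}
If $\Br(F)\{p\}$ has no nonzero divisible subgroup, then $F$ is $K_1$-normic.
\end{lemma}
\begin{proof}
For $f\in F^*$, the classes $\chi_n\cup(f)$, $n\ge 0$, generate a divisible subgroup, because $p\chi_{n+1}=\chi_n$.
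\end{proof}

The next lemma is a well known consequence of Hilbert's Theorem 90 in weight $2$.

\begin{lemma}\label{H90}
Let $\psi\in H^1(F)$ and let $L/F$ be the corresponding cyclic extension. If $z\in K_2(F)$ satisfies $\psi\cup z=0$ in $H^3(F)$, then $z\in N_{L/F}K_2(L)$.
\end{lemma}
\begin{proof}
The cokernel of $N_{L/F}$ is a $p$-group, so we may localize all groups at $p$. For every field $E$ containing $F$, \'etale motivic cohomology satisfies (\cite{MS}, \cite{Kahn93}, \cite{Voe})
\[
H^2(E,\Z(2))=K_2(E)\,,\quad H^3(E,\Z(2))=0\,,\quad H^4(E,\Z(2))=H^3(E)\,.
\]
Let $G=\mathrm{Gal}(L/F)$ and let $I\subseteq\Z[G]$ be the augmentation ideal. A generator of $G$ yields exact sequences
\[
0\to I\to\Z[G]\to\Z\to 0\quad\text{and}\quad 0\to\Z\to\Z[G]\to I\to 0\,.
\]
Tensor them with $\Z(2)$. The kernel of the first connecting map $K_2(F)\to H^3(F,\,I\otimes\Z(2))$ is $N_{L/F}K_2(L)$. The second connecting map $H^3(F,\,I\otimes\Z(2))\to H^4(F,\,\Z(2))$ is injective, since $H^3(L,\,\Z(2))=0$. Their composite is the cup product with a generator of $H^2(G,\,\Z)=\langle\psi\rangle$, and the lemma follows.
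\end{proof}

Put $F'=F(\mu_p)$ and choose a primitive $p$-th root of unity $\zeta\in F'$. Let $h:K_2(F')\to\Br(F')[p]$ be the map which sends $\{a,\,b\}$ to the class of the symbol algebra $(a,\,b)_{\zeta}$.

\begin{lemma}\label{height}
Suppose that $z\in K_2(F')$ satisfies $\chi_n\cup z=0$ for all $n$. Then $\Cor_{F'/F}\,h(z)$ lies in $p^r\Br(F)\{p\}$ for every $r\ge 0$.
\end{lemma}
\begin{proof}
Let $\xi$ be a root of unity with $\xi^{p^r}=\zeta$, and put $L=F'(\xi)$. As $p$ is odd, $L/F'$ is the cyclic extension defined by one of the characters $\chi_n$. By Lemma~\ref{H90}, $z=N_{L/F'}(z')$ for some $z'\in K_2(L)$. Let $\beta\in\Br(L)[p^{r+1}]$ be the image of $z'$ under the map $\{a,\,b\}\mapsto(a,\,b)_{\xi}$. Then $p^r\beta$ is the image of $z'$ under $\{a,\,b\}\mapsto(a,\,b)_{\zeta}$. The latter map transforms norms into corestrictions, since $\zeta\in F'$. Hence $h(z)=p^r\Cor_{L/F'}(\beta)$, and it remains to apply $\Cor_{F'/F}$.
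\end{proof}

\begin{prop}\label{criterion}
If $F(\mu_p)$ is $K_2$-normic, then $\Br(F)\{p\}$ is divisible.

Consequently, if $F$ has property $\Np$, then $\Br(F)\{p\}$ is either zero or contains a nonzero divisible subgroup.
\end{prop}
\begin{proof}
The map $h$ is surjective by \cite{MS}. So is $\Cor_{F'/F}:\Br(F')[p]\to\Br(F)[p]$, because $[F':F]$ is prime to $p$. By Lemma~\ref{height}, every element of $\Br(F)[p]$ is therefore divisible by all powers of $p$.

We show by induction on $r$ that every $\alpha\in\Br(F)$ with $p^{r+1}\alpha=0$ lies in $p\Br(F)\{p\}$. We have just seen that $p^r\alpha=p^{r+1}\beta$ for some $\beta\in\Br(F)\{p\}$. Then $\alpha-p\beta$ is killed by $p^r$, so it is zero if $r=0$, and it lies in $p\Br(F)\{p\}$ by induction otherwise. This proves the first assertion.

Now assume that $F$ has property $\Np$ and that $\Br(F)\{p\}$ has no nonzero divisible subgroup. By Lemma~\ref{reduced} and the first assertion, $\Br(F)\{p\}$ is divisible, hence zero.
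\end{proof}

\begin{remark}\label{cyclic}
The class of a cyclic $F$-algebra of degree $p$ has the form $\Cor_{F'/F}\,h(\{f,\,c\})$ with $f\in F^*$ and $c\in F'^*$. If $F$ is $K_1$-normic, Lemma~\ref{height} applies to $\{f,\,c\}$. So the above proof also shows that the conjecture holds for $(F,\,p)$ whenever such classes generate $\Br(F)[p]$.
\end{remark}

\section{Henselizations}\label{sec3}

The fields we are interested in need not have any discrete valuation. We therefore work with valuations of arbitrary rank. The henselization of a field $F$ at a valuation $v$ is denoted by $F_v$, and the residue field by $\kappa(v)$.

\begin{lemma}\label{local}
Let $v$ be a valuation of $F$ with $\car(\kappa(v))=\car(F)$. Suppose that $F$ is $K_1$-normic and that $\kappa(v)$ has property $\Np$. Then $F_v(\mu_p)$ is $K_2$-normic.
\end{lemma}
\begin{proof}
Write $\kappa=\kappa(v)$. Over $F_v$, the character $\chi_n$ is inflated from $\kappa$. If $u\in F^*$ is a unit for $v$, the inflation map $\Br(\kappa)\to\Br(F_v)$ sends $\chi_n\cup(\bar u)$ to $\chi_n\cup(u)=0$. This map is injective (\cite[\S2]{JW}), so $\kappa$ is $K_1$-normic. By assumption, $\kappa(\mu_p)$ is then $K_2$-normic.

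The field $E=F_v(\mu_p)$ is unramified over $F_v$, with residue field $\kappa(\mu_p)$. It has the same value group as $F$. Hence $E^*=F^*\cdot U_E$, where $U_E$ is the group of units of $E$. It follows that $K_2(E)$ is generated by symbols of the two types
\[
\{f,\,c\}\ \ (f\in F^*,\ c\in E^*)\qquad\text{and}\qquad \{u,\,u'\}\ \ (u,\,u'\in U_E)\,.
\]
For the first type, $\chi_n\cup\{f,\,c\}=0$ because $\chi_n\cup(f)=0$. For the second, $\chi_n\cup\{u,\,u'\}$ is the inflation of $\chi_n\cup\{\bar u,\,\bar u'\}\in H^3(\kappa(\mu_p))$, which is zero.
\end{proof}

\newpara\label{patch} Let $R$ be a local domain. For a field $L$ containing $R$, let $\Omega(L)$ be the set of valuation rings $\mathcal O_w$ of $L$ that dominate $R$. This is a closed subset of $\{0,1\}^L$, hence a compact Hausdorff space. For $a\in L$, each of the conditions $a\in\mathcal O_w$ and $a\in\mathfrak m_w$ defines an open and closed subset. For an extension $L'/L$, the restriction map $\Omega(L')\to\Omega(L)$ is continuous.

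A standard compactness argument lets us descend from an infinite algebraic extension to a finite one.

\begin{lemma}\label{compact}
With notation as in $\eqref{patch}$, let $L_0$ be a field containing $R$, let $E/L_0$ be an algebraic extension and let $\eta\in H^3(L_0)$. Suppose that $\eta$ vanishes over $E_v$ for all $v\in\Omega(E)$.

Then there is a finite subextension $L/L_0$ of $E/L_0$ such that $\eta$ vanishes over $L_w$ for all $w\in\Omega(L)$.
\end{lemma}
\begin{proof}
For a finite subextension $L$, let $Z_L$ be the set of those $w\in\Omega(L)$ for which $\eta$ is nonzero over $L_w$.

We first check that $Z_L$ is closed. Let $w\notin Z_L$. By the construction of the henselization from standard \'etale algebras, $L_w$ is a filtered union of fields $L(a)$, where $a$ lies in the maximal ideal and is a root of a monic polynomial $g$ satisfying
\begin{equation}\label{hensel}
g\in\mathcal O_w[T]\,,\quad g(0)\in\mathfrak m_w\,,\quad g'(0)\notin\mathfrak m_w\,.
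\end{equation}
Choose such an $a$ for which $\eta$ vanishes over $L(a)$. Since $\mathcal O_w$ is integrally closed, the minimal polynomial of $a$ over $L$ also satisfies \eqref{hensel}, so we may take $g$ irreducible. The conditions \eqref{hensel} continue to hold for all $w'$ in a neighborhood of $w$. For such $w'$, Hensel's lemma gives an $L$-embedding $L(a)\to L_{w'}$, whence $w'\notin Z_L$.

The $Z_L$ thus form a filtered inverse system of compact Hausdorff spaces. If none of them were empty, their inverse limit would contain some $v\in\Omega(E)$. As $E_v$ is the union of the henselizations of the fields $L$ at the restrictions of $v$, the class $\eta$ would be nonzero over $E_v$. So some $Z_L$ is empty.
\end{proof}

\section{Proofs of main results}\label{sec4}

We begin with Theorem~\ref{up}. Recall that, by \cite{MS}, the natural map $H^3(L,\,\mu_{p^n}^{\otimes 2})\to H^3(L)$ is injective for every field $L$ of characteristic $\neq p$.

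\medskip

\newpara\label{HHK} Let $k$ be a field of characteristic $\neq p$, and let $(R,\,K)$ be one of the pairs
\[
\big(k[\![t]\!]\,,\ k\ls t(x)\big)\quad\text{and}\quad\big(k[\![x,y]\!]\,,\ k\ls{x,y}\big)\,.
\]
Let $L/K$ be a finite extension. A discrete valuation of $L$ is called \emph{divisorial} if it comes from a codimension $1$ point of a regular integral proper $R$-scheme with function field $L$. We will use the following local-global principle:

\smallskip

\emph{A class in $H^3(L,\,\mu_{p^n}^{\otimes 2})$ is zero if it vanishes over the completions of $L$ at all divisorial valuations.}

\smallskip

This is due to Harbater, Hartmann and Krashen \cite[Thm.~3.3.6]{HHK} for the first pair, and to Hu \cite{Hu} for the second.

\begin{lemma}\label{LGP}
With notation as in $\eqref{HHK}$, for every algebraic extension $E/K$ the map
\[
H^3(E)\lra\prod_{v\in\Omega(E)}H^3(E_v)
\]
is injective.
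\end{lemma}
\begin{proof}
An element $\eta$ of the kernel is defined over a finite subextension of $E/K$. By Lemma~\ref{compact}, we may thus assume that $E=L$ is finite over $K$.

Let $u$ be a divisorial valuation of $L$. If $\mathcal O_u$ dominates $R$, then $\eta$ vanishes over $L_u$ by hypothesis. Otherwise $\kappa(u)$ is a finite extension of the fraction field of a one-dimensional quotient of $R$, so it is a complete discrete valuation field. The composite $w$ of $u$ with the valuation of $\kappa(u)$ belongs to $\Omega(L)$. Since $\kappa(u)$ is henselian, $L_w=L_u$. So $\eta$ vanishes over $L_u$ in this case as well, and \eqref{HHK} gives $\eta=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{up}}]
Let $F$ be one of the fields in the statement, and assume that it is $K_1$-normic. We must show that $E=F(\mu_p)$ is $K_2$-normic.

If $F$ is algebraic over $k\ls t$, it is henselian and its residue field is algebraic over $k$. So Lemma~\ref{local} applies directly.

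Now let $F$ be algebraic over $K$, with $(R,\,K)$ as in \eqref{HHK}. Take $v'\in\Omega(E)$ and let $v$ be its restriction to $F$. By Abhyankar's inequality \cite{Abh}, $\kappa(v)$ has transcendence degree $\le 1$ over $k$. It therefore has property $\Np$. By Lemma~\ref{local}, the field $E_{v'}=F_v(\mu_p)$ is $K_2$-normic. Hence, for every $z\in K_2(E)$, the class $\chi_n\cup z$ vanishes over $E_{v'}$ for all $v'\in\Omega(E)$. It is zero by Lemma~\ref{LGP}.
\end{proof}

We now turn to Theorem~\ref{arith}. Here valuations of residue characteristic $p$ cannot be avoided, and Lemma~\ref{local} says nothing about them. We will instead compare a class of degree $3$, point by point on a regular model, with multiples of constant Brauer classes.

\medskip

\newpara\label{models} For the remainder of this section we fix the following notation:
\begin{enumerate}
\item $k$: a global field or a non-archimedean local field, with $\car(k)\neq p$
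\item $B$: the smooth proper curve with function field $k$ if $k$ is a global function field, and the spectrum of the ring of integers of $k$ otherwise
\item $L$: a finitely generated extension of $k$ of transcendence degree $1$
\item $X$: a \emph{model} of $L$, i.e., a regular integral scheme, proper and flat over $B$, with function field $L$
\end{enumerate}
Models exist, and any divisor on a model can be turned into one with strict normal crossings support by blowing up closed points (\cite[\S\S8.3 and 9.2]{Liu}).

By a \emph{flag} of $L$ we mean a valuation $w$ of $L$ that has a center on $B$, a finite residue field, and value group $\Z^2$ with the lexicographic order. Flags restrict to flags along finite extensions. A flag $w$ is the composite of a discrete valuation $v$ of $L$ with a discrete valuation of $\kappa(v)$, and its center on $X$ is a closed point $P$. We say that $w$ is a \emph{flag of $X$ at $P$} if $v$ comes from a codimension $1$ point of $X$. Such flags correspond to the branches at $P$ of the integral curves on $X$.

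If $v$ itself is centered at $P$, then $\kappa(v)$ is transcendental over the finite field $\kappa(P)$, as it carries a nontrivial valuation. By a theorem of Zariski (\cite[Thm.~8.3.26]{Liu}), $w$ then becomes a flag of the model obtained by blowing up its successive centers finitely many times.

\medskip

\newpara\label{Kato} We need the following results of Kato \cite{Kato86}. For a codimension $1$ point $v$ of a model there is a residue map $\partial_v:H^3(L)\to\Br(\kappa(v))\{p\}$, even when $\car(\kappa(v))=p$. Composing it with a residue map of $\kappa(v)$, we obtain for every flag $w$ a map
\[
\partial_w\,:\;H^3(L)\lra H^1(\kappa(w),\,\Q_p/\Z_p)\cong\Q_p/\Z_p\,.
\]
\begin{enumerate}
\item[(a)] The map $\partial_w$ factors through an injective map defined on $H^3(L_w)$.

\item[(b)] Let $w$ be a flag of $X$ at $P$. If $\psi\in H^1(L)$ is unramified at $P$, with specialization $\psi(P)\in H^1(\kappa(P),\,\Q_p/\Z_p)$, then
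\[
\partial_w(\psi\cup\{f,\,g\})=\pm\det\big(w(f),\,w(g)\big)\cdot\psi(P)_{\kappa(w)}\quad\text{for all }f,\,g\in L^*\,,
\]
the sign being a matter of convention.

\item[(c)] (\emph{Reciprocity}) For $\eta\in H^3(L)$, only finitely many codimension $1$ points $v$ of $X$ have $\partial_v(\eta)\neq 0$. For each closed point $P\in X$,
\[
\sum_w\Cor_{\kappa(w)/\kappa(P)}\,\partial_w(\eta)=0\,,
\]
where $w$ runs over the flags of $X$ at $P$.

\item[(d)] (\emph{Hasse principle}) If $\partial_w(\eta)=0$ for all flags $w$ of $L$, then $\eta=0$.
\end{enumerate}
For (a), (b) and (c), see \cite[\S1]{Kato86}. Since $p$ is odd, the map $(\partial_v)_v$ attached to a model is injective by \cite[Thms.~0.7 and 0.8, Prop.~5.2]{Kato86}. Together with class field theory for the global or local fields $\kappa(v)$, this gives (d).

\begin{lemma}\label{blowup}
Let $P\in X$ be a closed point and let $\theta\in H^3(L)$. Suppose that $\partial_w(\theta)=0$ for all flags $w$ of $X$ at $P$. Then $\theta$ vanishes over $L_w$ for every flag $w$ of $L$ centered at $P$.
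\end{lemma}
\begin{proof}
Let $X'$ be the blow-up of $X$ at $P$, and let $P'$ be a closed point of the exceptional curve. This curve is regular, so it defines exactly one flag $w_0$ of $X'$ at $P'$, and $\kappa(w_0)=\kappa(P')$. Every other flag of $X'$ at $P'$ is a flag of $X$ at $P$. By \eqref{Kato}~(c) applied to $X'$, we get $\partial_{w_0}(\theta)=0$. So the hypothesis is inherited by $(X',\,P')$.

By iteration and \eqref{models}, $\partial_w(\theta)=0$ for every flag $w$ centered at $P$. We conclude by \eqref{Kato}~(a).
\end{proof}

\begin{lemma}\label{char}
Let $P\in X$ be a closed point lying over $\mathfrak p\in B$. Every element of $H^1(\kappa(P),\,\Q_p/\Z_p)$ has the form $\psi(P)$ for some $\psi\in H^1(k)$ that is unramified at $\mathfrak p$.
\end{lemma}
\begin{proof}
Let $q$ be the cardinality of $\kappa(\mathfrak p)$. For $r\ge 1$, put $m=q^{p^r}-1$. The abelian extension $k(\mu_m)/k$ is unramified at $\mathfrak p$, and its Frobenius element at $\mathfrak p$ has order $p^r$. So some $\Q_p/\Z_p$-valued character of its Galois group takes a value of order $p^r$ on this element. Since $r$ is arbitrary, the elements $\psi(P)$ form an infinite subgroup of $\Q_p/\Z_p$. Such a subgroup is the whole group.
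\end{proof}

\begin{prop}\label{finite}
With notation as in $\eqref{models}$, let $\eta\in H^3(L)$. There is a finite subset $S\subseteq\Br(k)\{p\}$ such that $\eta$ vanishes over every finite extension of $L$ that splits all elements of $S$.
\end{prop}
\begin{proof}
Choose a model $X$ and a strict normal crossings divisor $D$ on it that contains all codimension $1$ points $v$ with $\partial_v(\eta)\neq 0$. Let $T\subseteq B$ be the image of the finite set of crossing points of $D$. Add the fibers over $T$ to $D$, and blow up points over $T$ until the reduced total transform has strict normal crossings again. We may thus assume that $D$ contains the fiber of $X\to B$ through each of its crossing points.

Let $P\in X$ be a closed point that is not a crossing point of $D$. At most one flag $w$ of $X$ at $P$ lies along $D$, and for this flag $\kappa(w)=\kappa(P)$. By reciprocity, $\partial_w(\eta)=0$ for all flags of $X$ at $P$. So Lemma~\ref{blowup} yields
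\begin{equation}\label{smooth}
\eta=0\ \text{ in }H^3(L_w)\quad\text{for all flags $w$ centered at }P\,.
\end{equation}

Now let $P$ be a crossing point, with image $\mathfrak p\in B$. Let $x,\,y\in\mathcal O_{X,P}$ be local equations for the two components of $D$ at $P$, and let $\pi\in k^*$ be a uniformizer at $\mathfrak p$. Since $D$ contains the fiber over $\mathfrak p$, we have
\[
\pi=ux^ay^b\quad\text{with } u\in\mathcal O_{X,P}^*\ \text{ and }\ (a,\,b)\neq(0,\,0)\,.
\]
By symmetry we may assume $a\neq 0$. Let $w_x$ and $w_y$ be the flags at $P$ along $x=0$ and $y=0$. Both have residue field $\kappa(P)$.

For $\psi\in H^1(k)$ unramified at $\mathfrak p$, consider $\theta=\psi\cup\{\pi,\,y\}$. By \eqref{Kato}~(b), we have $\partial_{w_x}(\theta)=\pm a\cdot\psi(P)$, and $\partial_w(\theta)=0$ for every flag $w$ of $X$ at $P$ other than $w_x$ and $w_y$. The group $\Q_p/\Z_p$ is divisible, so Lemma~\ref{char} allows us to choose $\psi$ with $\partial_{w_x}(\theta)=\partial_{w_x}(\eta)$. Then $\partial_w(\eta-\theta)=0$ for all flags $w\neq w_y$ of $X$ at $P$. By reciprocity the same holds for $w_y$. Putting $\alpha_P=\psi\cup(\pi)\in\Br(k)\{p\}$, we deduce from Lemma~\ref{blowup} that
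\begin{equation}\label{crossing}
\eta=\alpha_P\cup(y)\ \text{ in }H^3(L_w)\quad\text{for all flags $w$ centered at }P\,.
\end{equation}

Let $S$ be the set of the classes $\alpha_P$, and let $M/L$ be a finite extension that splits all of them. A flag $w'$ of $M$ restricts to a flag $w$ of $L$, and $M_{w'}$ contains both $M$ and $L_w$. By \eqref{smooth} and \eqref{crossing}, $\eta$ vanishes over $M_{w'}$. Applying \eqref{Kato}~(a) and (d) to $M$, we conclude that $\eta_M=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{arith}}]
(1) Let $E/F$ be an algebraic extension. Any class in $H^3(E)$ comes from some $\eta\in H^3(L)$, where $L\subseteq E$ is as in \eqref{models}. The finite set $S$ provided by Prop.~\ref{finite} is split by $E$, hence by a finite subextension of $E/L$. Therefore $\eta_E=0$, and we have shown that $H^3(E)=0$.

Take for $E$ the fixed field of a Sylow $p$-subgroup of the absolute Galois group of $F$. Then $\mu_p\subseteq E$, so $H^3(E,\,\Z/p\Z)$ embeds in $H^3(E)=0$. This means $\cd_p(F)\le 2$.

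(2) Let $F/k$ be a $K_1$-normic extension of transcendence degree $\le 1$. It is enough to prove $\cd_p(F)\le 2$, for then $H^3(F(\mu_p))=0$. If $F/k$ is algebraic, this holds because $\cd_p(k)\le 2$.

Suppose that $F/k$ is transcendental. The cyclotomic $\Z_p$-extension of $k$ has infinite local degree at every non-archimedean place. As $p$ is odd, class field theory shows that each $\alpha\in\Br(k)\{p\}$ is split by one of its finite layers. Thus $\alpha=\chi_n\cup(f)$ for some $n$ and some $f\in k^*$. Since $F$ is $K_1$-normic, $\alpha_F=0$. Now (1) applies.
\end{proof}

\section{Remarks on arbitrary fields}\label{sec5}

The proofs in \S\ref{sec4} depend on local-global principles that fail for general fields. We close with two observations on the general case.

For a finite extension $E/F$, let $\{F^*,\,E^*\}$ be the subgroup of $K_2(E)$ generated by the symbols $\{f,\,c\}$ with $f\in F^*$ and $c\in E^*$. The lemma of Bass and Tate mentioned in Example~\ref{known} says that $K_2(E)=\{F^*,\,E^*\}$ when $[E:F]\le 3$. For the Brumer--Rosen conjecture, it suffices to know this equality after tensoring with $\Q$.

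\begin{prop}\label{torsion}
Let $F$ be any field of characteristic $\neq p$ and put $F'=F(\mu_p)$. If $K_2(F')/\{F^*,\,F'^*\}$ is a torsion group, then $F$ has property $\Np$. Hence the Brumer--Rosen conjecture holds for $(F,\,p)$.
\end{prop}
\begin{proof}
Assume that $F$ is $K_1$-normic. Then every $\chi_n$ annihilates $\{F^*,\,F'^*\}$. Given $z\in K_2(F')$, choose $e\ge 0$ and an integer $m$ prime to $p$ with $p^emz\in\{F^*,\,F'^*\}$. For all $n$,
\[
m(\chi_n\cup z)=\chi_{n+e}\cup(p^emz)=0\,.
\]
Since $H^3(F')$ is a $p$-group, $\chi_n\cup z=0$.
\end{proof}

\begin{remark}\label{K1}
One cannot prove property $\Np$ in general by showing that $F(\mu_p)$ is $K_1$-normic whenever $F$ is.

To see this, start with $F_0=\Q(x)$. Adjoin successively the function fields of the Severi--Brauer varieties of all classes $\chi_n\cup(f)$ with $f\in F_0^*$. Repeat this for the resulting field, and so on. The union $F$ is $K_1$-normic, and $\Delta=\mathrm{Gal}(\Q(\mu_p)/\Q)$ is the Galois group of $E(\mu_p)/E$ for every intermediate field $E$ of $F/F_0$.

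The class
\[
\beta=\chi_1\cup\Big(\frac{x-\zeta}{x-\zeta^{-1}}\Big)\in\Br(F_0(\mu_p))[p]
\]
is ramified at $x=\zeta$, and the sum of its $\Delta$-conjugates is zero. Since $|\Delta|$ is prime to $p$, it cannot become $\Delta$-invariant without becoming zero. At each step $E\subseteq E'$ of the construction, Amitsur's theorem (\cite[Thm.~5.4.1]{GS}) shows that the kernel of $\Br(E(\mu_p))\to\Br(E'(\mu_p))$ consists of $\Delta$-invariant classes. So $\beta$ is nonzero over $F(\mu_p)$, and this field is not $K_1$-normic.
\end{remark}

We have not been able to answer the corresponding question for $K_2$.

\begin{question}
Does every field of characteristic $\neq p$ have property $\Np$?
\end{question}

By Prop.~\ref{criterion}, a positive answer for all odd $p$ would prove the Brumer--Rosen conjecture in full.

\begin{thebibliography}{HHK14}

\bibitem[Abh56]{Abh}
S.~Abhyankar, On the valuations centered in a local domain, \emph{Amer. J. Math.} 78 (1956), 321--348.

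\bibitem[BT73]{BT}
H.~Bass and J.~Tate, The Milnor ring of a global field, in \emph{Algebraic $K$-theory II}, Lecture Notes in Math. 342, Springer, 1973, 349--446.

\bibitem[BV26]{BVdB}
P.~Belmans and M.~Van den Bergh, Division algebras of degree 5 are cyclic, preprint, 2026, arXiv:2612.05994.

\bibitem[BR68]{BR}
A.~Brumer and M.~Rosen, On the size of the Brauer group, \emph{Proc. Amer. Math. Soc.} 19 (1968), 707--711.

\bibitem[GS17]{GS}
P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, 2nd ed., Cambridge Univ. Press, 2017.

\bibitem[HHK14]{HHK}
D.~Harbater, J.~Hartmann and D.~Krashen, Local-global principles for Galois cohomology, \emph{Comment. Math. Helv.} 89 (2014), 215--253.

\bibitem[Hu17]{Hu}
Y.~Hu, A cohomological Hasse principle over two-dimensional local rings, \emph{Int. Math. Res. Not.} 2017, no.~14, 4369--4397.

\bibitem[JW90]{JW}
B.~Jacob and A.~Wadsworth, Division algebras over Henselian fields, \emph{J. Algebra} 128 (1990), 126--179.

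\bibitem[Kah93]{Kahn93}
B.~Kahn, Descente galoisienne et $K_2$ des corps de nombres, \emph{$K$-Theory} 7 (1993), 55--100.

\bibitem[Kat86]{Kato86}
K.~Kato, A Hasse principle for two dimensional global fields, \emph{J. reine angew. Math.} 366 (1986), 142--183.

\bibitem[Liu02]{Liu}
Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford Univ. Press, 2002.

\bibitem[Mat08]{Matzri}
E.~Matzri, All dihedral division algebras of degree five are cyclic, \emph{Proc. Amer. Math. Soc.} 136 (2008), 1925--1931.

\bibitem[Mer83]{Mer83}
A.~S.~Merkurjev, Brauer groups of fields, \emph{Comm. Algebra} 11 (1983), 2611--2624.

\bibitem[MS82]{MS}
A.~S.~Merkurjev and A.~A.~Suslin, $K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 46 (1982), 1011--1046.

\bibitem[Voe11]{Voe}
V.~Voevodsky, On motivic cohomology with $\Z/l$-coefficients, \emph{Ann. of Math.} 174 (2011), 401--438.

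\end{thebibliography}
\end{document}
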